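\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Uniqueness of the structure of twinned orthorhombic perovskites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exact Bragg intensities of a pseudocubic twin of a $Pnma$
perovskite determine its atomic positions and its six twin fractions. This
holds for all fractions, including the perfect twin, which cannot be
detwinned. Scattering factors and anisotropic displacement parameters may be
unknown. Within $Pnma$ the result covers every structure whose equatorial
anion is displaced along all three axes, apart from one homometric family,
which we determine. Outside finitely many explicit hyperplanes the space group
need not be assumed: no other perovskite structure in the
$2a_p\times2a_p\times2a_p$ cell, however twinned, gives the same intensities.
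We also give a closed detwinning formula and the exact condition under which
one octant of data can be detwinned.
\end{abstract}
\maketitle

\section{Introduction}

The magnetic and orbital properties of perovskites ABX$_3$ depend on small
rotations and distortions of the BX$_6$ octahedra. Single crystal diffraction
is well suited to measuring them, but orthorhombic perovskites are usually
twinned. When the lattice is metrically cubic, up to six domains contribute to
one reflection.

Van Aken, Meetsma and Palstra \cite{vA01} showed that such data can be
refined. They fitted La$_{0.81}$Ca$_{0.19}$MnO$_3$ with one $Pnma$ structure
in six orientations, and found that one octant of reflections was enough for
their crystal. A successful fit leaves open whether other co-ordinates, or
another space group, would fit equally well.

In this paper we show when the solution is unique. We first compare $Pnma$
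structures with each other, and then with structures of arbitrary symmetry.
Finally we determine when the single-domain intensities can be recovered
without an atomic model. The work is theoretical, and the proofs are given in
the appendices.

\section{The twin problem for perovskites}

The sixfold model has been used to follow the Jahn-Teller distortion of
manganites with temperature \cite{vA02}. In thin films, rotation angles and
domain populations are obtained from half-order reflections \cite{May,Cho}.
These methods start from an assumed structure type, and that choice can be
disputed. For example, Liu {\it et al.} \cite{Liu} replaced the $Pnma$
description of CsPbBr$_3$ by monoclinic structures in a doubled cubic cell. A
twinned $Pnma$ crystal shows the same cell, so it matters whether two such
descriptions can ever be exactly equivalent.

General twin theory does not settle this. Twin fractions for two or four
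domains can be estimated from intensity statistics, after which a linear system
gives the true intensities \cite{Yea}. That system is singular for a perfect
twin. Moreover, even untwinned intensities can be shared by different
structures, which are then called homometric \cite{Pat}. Elser and Millane
\cite{Els} derived a necessary condition for uniqueness from symmetry-averaged
data, but it concerns the continuous pattern of an isolated object. We know of
no earlier uniqueness theorem for twinned perovskites.

Our tools are the Patterson function and, for Theorem~\ref{t2}, the classical
idea of locating atoms from one reference atom \cite{Bue}. We apply them after
averaging over all cubic operations, which removes the twin fractions from the
problem.

\section{Crystal structure}

\subsection{The doubled cell}

We take $a_p=1$ and cubic axes $e_1,e_2,e_3$. For $n\in\mathbb Z^3$ the ideal
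sites are $n$ for B, $n+e_i/2$ for X$_i$, and
$n+(\frac12,\frac12,\frac12)$ for A. A {\it perovskite structure} is obtained
by giving the atoms displacements $u$, of period 2 along each axis, such that
\begin{equation}
|u-u_{\rm B}|<\tfrac16 \label{small}
\end{equation}
for every A or X atom and every B atom. For $a_p=3.9$~\AA\ the bound is
0.65~\AA. There are 40 atoms in the cell, and no symmetry is assumed.

\subsection{The $Pnma$ distortion}

Let $a=(1,1,0)$, $b=(0,0,2)$ and $c=(1,-1,0)$. A {\it $Pnma$ perovskite} is a
perovskite structure with B at the origin and fractional co-ordinates
\[
\text{equatorial X: }(\tfrac14+x,\,y,\,\tfrac14+z),\qquad
\text{apical X: }(x_1,\tfrac14,z_1),\qquad
\text{A: }(\tfrac12+x_2,\tfrac14,z_2).
\]
As in Ref.~\onlinecite{vA02}, $j=x+z$ measures the Jahn-Teller distortion and
$t=x-z$ the rotation about $b$. The antiphase tilt is measured by $w=2y$. With
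$s_i=(-1)^{n_i}$, $\epsilon=s_1s_2$ and $\eta=s_3$, the displacements are
\begin{equation}
\begin{aligned}
u({\rm X}_1)&=\epsilon\,(j,\,t,\,\eta w), &
u({\rm X}_3)&=\eta\,(x_1+\epsilon z_1,\,x_1-\epsilon z_1,\,0),\\
u({\rm X}_2)&=-\epsilon\,(t,\,j,\,\eta w),\qquad &
u({\rm A})&=\eta\,(x_2+\epsilon z_2,\,x_2-\epsilon z_2,\,0).
\end{aligned}\label{disp}
\end{equation}
An origin shift by $e_1$ reverses the signs of $j,t,w,z_1,z_2$. A shift by
$e_3$ reverses those of $w,x_1,z_1,x_2,z_2$.

\section{Twin model}

We use the model of Ref.~\onlinecite{vA01}: kinematic scattering, a cubic
metric and incoherent addition of domains. To include structures of lower
symmetry we allow all 48 cubic operations $g$. For indices
$h=(H,K,L)\in\mathbb Z^3$ of the doubled cell, the intensity is
\begin{equation}
J(h)=\sum_g\alpha_g\,|F(g^{-1}h)|^2,\qquad
F(h)=\sum_{m=1}^{40}f_m(h)\,e^{i\pi h\cdot(r_m+u_m)}. \label{J}
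\end{equation}
Here $r_m$ are the ideal sites, $\alpha_g\ge0$ and $\sum\alpha_g=1$. The twin
is {\it perfect} if all $\alpha_g$ are equal. For a $Pnma$ structure the
$\alpha_g$ combine into six fractions $\alpha_{i\pm}$. Domain $i\pm$ has
$b\parallel e_i$ and $a\parallel e_k\pm e_l$, where $\{i,k,l\}=\{1,2,3\}$.

Each $f_m$ includes the scale and the Debye-Waller factor. We assume that it is
a finite real combination of Gaussians $e^{-h\cdot Uh}$, with $U$ real and
symmetric and $U=0$ allowed. This covers neutron scattering lengths, the usual
Gaussian fits to x-ray form factors, and anisotropic displacement parameters.
The values $f_m(0)$ are nonzero numbers $f_A,f_B,f_X$ that depend only on the
species. We write $\rho=f_A/f_X$. When two twins are compared, their scattering
factors and fractions are {\it not} assumed equal. ``The same intensities''
means the same $J(h)$ for all $h\ne0$.

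\begin{theorem}\label{t1}
Let $S$ and $S'$ be $Pnma$ perovskites, with $xyz\ne0$ for $S$. Suppose that a
twin of $S$ and a twin of $S'$ have the same intensities. Then their six
fractions agree, and $S'=S$ up to an origin shift, with one exception. If $S$
satisfies
\begin{equation}
\rho=\pm1,\qquad (x_1,x_2)=\pm(t,j),\qquad z_1=-\rho z_2=\pm2x, \label{exc}
\end{equation}
with independent signs, then $S'$ may instead be an origin shift of the
structure $S^*$ obtained by reversing $z_1$ and $z_2$. In that case $S$ and
$S^*$ are not congruent, and for point atoms their perfect twins do have the
same intensities.
\end{theorem}

The hypothesis $xyz\ne0$ says that the antiphase tilt is present and that
$|j|\ne|t|$. In LaMnO$_3$, for instance, $|j|\approx0.03$ and $|t|\approx0.08$
\cite{vA02}. Under a stronger hypothesis the space group is determined too.

\begin{theorem}\label{t2}
Let $S$ be a $Pnma$ perovskite. Suppose that the seven numbers
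\begin{equation}
(\theta_1,\dots,\theta_7)=(j,\ t,\ w,\ x_1+z_1,\ x_1-z_1,\ x_2+z_2,\ x_2-z_2)
\label{theta}
\end{equation}
satisfy no relation $\sum c_i\theta_i=0$ with integers $c_i$ and
$0<\sum|c_i|\le4$. Let $S'$ be any perovskite structure. If a twin of $S'$ has
the same intensities as a twin of $S$, then $S'$ is congruent to $S$, and the
six orientations occur with the same fractions.
\end{theorem}

The third result needs no atomic model. It uses only the Laue symmetry and the
absences of $Pnma$. Let $I_{i\pm}(h)$ be the intensity of domain $i\pm$ alone,
and put
\[
p_i=\alpha_{i+}+\alpha_{i-}-\tfrac13,\qquad d_i=\alpha_{i+}-\alpha_{i-}.
\]
For a permutation $\pi$ of $1,2,3$ and signs $\gamma_i$ with
$\gamma_1\gamma_2\gamma_3=1$, let $h^{\pi\gamma}$ have the entry $\gamma_ih_i$
in position $\pi(i)$. Up to Friedel's law these 24 vectors are the cubic images
of $h$.

\begin{theorem}\label{t3}
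Let the fractions be known.

{\rm(a)} The twinned intensities determine all single-domain intensities if and
only if $p\ne0$ and $d\ne0$. In that case
\begin{equation}
I_{i\pm}(h)=\sum_{\pi,\gamma}\left[\frac1{24}+\frac{p_{\pi(i)}}{12|p|^2}
\pm\frac{\gamma_i\,d_{\pi(i)}}{8|d|^2}\right]J(h^{\pi\gamma}). \label{detwin}
\end{equation}
For 24 independent measurements of equal variance, this is the best linear
unbiased estimate on a general orbit. Its variance, in units of that of one
measurement, is
\begin{equation}
\frac1{24}+\frac1{18|p|^2}+\frac1{8|d|^2}. \label{var}
\end{equation}

{\rm(b)} The positive orthorhombic octant of domain $3+$ determines all
single-domain intensities if and only if
\begin{equation}
d_3\,(d_3^2-d_1^2)\,(p_3-p_1)(p_3-p_2)\ne0. \label{oct}
\end{equation}
This holds whenever $\alpha_{3+}>\frac12$, and it can fail at
$\alpha_{3+}=\frac12$.
\end{theorem}

The fractions needed here follow from six reflections, as shown in
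Appendix~\ref{frac}.

\section{Discussion}

\subsection{Homometric structures}

A perfect twin has $p=d=0$, so its intensities cannot be detwinned.
Theorem~\ref{t1} shows that they still fix the structure. Theorem~\ref{t2}
shows that the twin model is generically the only explanation of the data
among perovskite structures. If two or more fractions are nonzero, no untwinned
superstructure in the doubled cell can reproduce the pattern.

None of the three factors in $xyz\ne0$ can be dropped. First let
$y=x_1=z_2=0$. Reversing $x_2$ then translates the A atoms by $e_3$, or
equivalently by $e_1+e_3$. The first translation preserves the B and equatorial
atoms, and the second preserves the apical atoms. Hence the interatomic vectors
are unchanged. For $jz_1x_2\ne0$ the reversal is not an origin shift, because
origin shifts preserve this product. Next let $xz=0$, $\rho=\pm1$, $x_1=x_2=0$
and $z_1=-\rho z_2$. The functions in Eq.~(\ref{GN}) below then vanish, and
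Appendix~\ref{converse} gives a homometric pair of perfect twins whenever
$wz_1\ne0$. The hypothesis of Theorem~\ref{t2} is only claimed to be
sufficient.

\subsection{Refinement}

Theorem~\ref{t3} justifies measuring one octant, as proposed in
Ref.~\onlinecite{vA01}, whenever one domain fills more than half of the
crystal. Being the largest domain is not enough. For $\alpha_{3+}=\frac12$ and
$\alpha_{3-}=\alpha_{1+}=\frac14$ we have $d_1=d_3$, so the octant cannot be
detwinned and a refinement on it must rely on the atomic model. A hemisphere
from the same crystal is well conditioned, since Eq.~(\ref{var}) gives 1.23.

Theorems~\ref{t1} and \ref{t2} concern exact intensities, without anomalous
dispersion or extinction. They do not require infinitely many reflections. Fix
a bound on the number of Gaussians per atom. Each difference $J(h)-J'(h)$ is
then a Laurent polynomial in finitely many quantities: the fractions, the
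Gaussian coefficients, the numbers $e^{-U_{kl}}$ and the phases
$e^{i\pi u_m\cdot e_k}$. By Hilbert's basis theorem, finitely many of these
differences generate the same ideal as all of them. One finite list of
reflections therefore serves for all structures. We do not bound the resolution
of that list or the effect of noise on these two theorems. Theorem~\ref{t3}
holds at any resolution.

\section{Conclusion}

We have shown that sixfold twinning leaves the structure of a $Pnma$
perovskite uniquely determined, whatever the twin fractions. For $xyz\ne0$ the
only ambiguity within $Pnma$ is the family (\ref{exc}), which requires
$|f_A|=|f_X|$. Outside finitely many hyperplanes the intensities also force the
space group, and with it the twin model.

\appendix
\section{Data analysis}

\subsection{Reduction to point atoms}

Let $J_0$ be given by Eq.~(\ref{J}) with each $f_m(h)$ replaced by $f_m(0)$. We
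claim that twins with the same $J$ have the same $J_0$. Collecting equal
Gaussians gives
\[
J(h)-J'(h)=\sum_Ue^{-h\cdot Uh}\,T_U(h),\qquad J_0(h)-J_0'(h)=\sum_UT_U(h),
\]
where the matrices $U$ are distinct and each $T_U$ is a finite trigonometric
sum. Suppose that some $T_U(h_0)\ne0$. Choose $k\in\mathbb Z^3\setminus\{0\}$
such that the numbers $k\cdot Uk$ are distinct, and put $h=h_0+nk$. Among the
$T_U$ that do not vanish identically on this line, take the one with least
$k\cdot Uk$. Divide $J-J'=0$ by its Gaussian. All other terms tend to zero as
$n\to\infty$, so $T_U(h_0+nk)\to0$. This is impossible, because a nonzero
trigonometric sum in $n$ has positive mean square. Hence all $T_U$ vanish on
$\mathbb Z^3$, which proves the claim. In the proofs of Theorems~\ref{t1} and
\ref{t2} we may therefore use point atoms.

\subsection{Pairs of atoms}

To an ordered pair $(m,m')$ we assign the site difference $v=r_{m'}-r_m$
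modulo $2\mathbb Z^3$, the displacement difference $\delta=u_{m'}-u_m$, and the
weight $f_mf_{m'}$. Its {\it class} is the number of half-integer co-ordinates
of $v$:
\begin{center}
0: AA, BB, X$_i$X$_i$;\qquad 1: BX;\qquad 2: AX, X$_i$X$_k$ ($i\ne k$);\qquad
3: AB.
\end{center}
The intensities $J_0$ determine the Patterson measure on
$\mathbb R^3/2\mathbb Z^3$, which has mass $\alpha_gf_mf_{m'}$ at
$g(v+\delta)$. By Eq.~(\ref{small}), $|\delta|<\frac16$ in the odd classes and
$|\delta|<\frac13$ in the even classes. Different $v$ are at least $\frac12$
apart, and at least $1/\sqrt2>\frac23$ apart if both have even class. The
position of a peak thus determines both $v$ and $\delta$. Since
$\sum\alpha_g=1$, the data determine
\begin{equation}
\sum_{m,m'}f_mf_{m'}\,\Phi(v,\delta) \label{inv}
\end{equation}
for every $\Phi$ with $\Phi(gv,g\delta)=\Phi(v,\delta)$ for all $g$.
Conversely, these sums determine the intensities of the perfect twin.

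\subsection{Twin fractions}\label{frac}

For domain $3+$ the orthorhombic indices are
$(\frac{H+K}2,L,\frac{H-K}2)$. Let $n$ be odd. The reflection $(2,2,n)$ is not
on the reciprocal lattice of domains $1\pm$ and $2\pm$. For domain $3-$ it is
equivalent to the glide-forbidden $0n2$. Hence
\[
J(2,\pm2,n)=\alpha_{3\pm}\,I_{3+}(2,2,n),
\]
and likewise $J(n,2,\pm2)$ and $J(2,n,\pm2)$ give $\alpha_{1\pm}$ and
$\alpha_{2\pm}$ with the same factor. If this factor is nonzero, the six
intensities divided by their sum are the fractions. The single-domain origin of
these reflections was noted in Ref.~\onlinecite{vA01}, and similar ratios are
used for films \cite{May,Cho}.

For Theorems~\ref{t1} and \ref{t2} we need the factor to be nonzero for point
atoms. Equation~(\ref{disp}) gives
\[
\tfrac18F(2,2,n)=2f_X\sin4\pi x\,\sin\pi nw
+i^{\,n+1}(f_X\sin4\pi x_1+f_A\sin4\pi x_2).
\]
The sum for $n=1$ and $n=3$ is $2f_X\sin4\pi x\,(\sin\pi w+\sin3\pi w)$. It is
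nonzero because $0<|x|,|w|<\frac16$. So one of these two sets of reflections
fixes the fractions.

\subsection{Uniqueness within $Pnma$}

We prove the uniqueness part of Theorem~\ref{t1}. Its hypothesis means that
$w\ne0$ and $j^2-t^2=4xz\ne0$.

\smallskip
{\it Step 1: classes 0, 1 and 3.} The total weights of classes 3 and 1 are
$128f_Af_B$ and $384f_Bf_X$, which gives $\rho$. In class 3 every pair has
$|\delta|^2=2(x_2^2+z_2^2)$. In class 1, two thirds of the weight has
$|\delta|^2=j^2+t^2+w^2$ and one third has $|\delta|^2=2(x_1^2+z_1^2)$. The
mean square of the component of $\delta$ along the half-integer axis of $v$ is
$\frac23j^2$. The data therefore determine
\begin{equation}
\rho,\qquad j^2,\qquad j^2+t^2+w^2,\qquad x_1^2+z_1^2,\qquad x_2^2+z_2^2.
\label{step1}
\end{equation}
The weighted sum of $|\delta|^2$ over class 0 is
$256f_X^2[j^2+t^2+w^2+x_1^2+z_1^2+\rho^2(x_2^2+z_2^2)]$. This gives $f_X^2$.

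\smallskip
{\it Step 2: class 2.} Here two co-ordinates of $v$ equal $\pm\frac12$ modulo
2. Let $\xi$ and $\zeta$ be the corresponding components of $\delta$,
multiplied by those signs. Let $\nu$ be the third component of $\delta$. Put
$\chi=1$ if the third co-ordinate of $v$ is even and $\chi=-1$ if it is odd.
The cubic invariants are the functions $\Phi(\xi,\zeta,\nu,\chi)$ that are
symmetric in $\xi,\zeta$ and even in $\nu$.

By the space group symmetry, every pair is equivalent to one in the table
below. The first atom is in cell $0$ and the second in cell $n$. The entries
follow by subtraction from Eq.~(\ref{disp}), with $\nu$ given up to sign. The
last column defines three independent signs, and $D=\sigma x_2-x_1$,
$E=\tau z_2-z_1$.
\[
\begin{array}{cl|c|c|c|c|c}
&\text{pair}&\xi&\zeta&\nu&\chi&(\kappa,\sigma,\tau)\\ \hline
1&{\rm X}_1{\rm X}_2&\kappa(j+\tau t)&-\kappa(j+\tau t)&w(1+\sigma\tau)&\sigma
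&(s_1,s_3,s_1s_2)\\
2&{\rm X}_1{\rm X}_3&\kappa(j+\sigma x_1+\tau z_1)&\sigma w
&t+\sigma x_1-\tau z_1&\kappa\sigma\tau&(s_1,-s_3,-s_1s_2s_3)\\
3&{\rm X}_1{\rm A}&\kappa(t+\sigma x_2+\tau z_2)&\sigma w
&j+\sigma x_2-\tau z_2&\kappa\sigma\tau&(-s_2,-s_3,s_1s_2s_3)\\
4&{\rm X}_3{\rm A}&\kappa(D+E)&\kappa\sigma\tau(D-E)&0&\sigma
&(s_1,s_3,s_1s_2s_3)
\end{array}
\]
Rows 2 and 3 also represent X$_2$X$_3$ and X$_2$A. Let
$\langle\cdot\rangle_r$ be the average over $\kappa,\sigma,\tau$ in row $r$.
The class 2 part of (\ref{inv}), divided by $128f_X^2$, is the known quantity
\[
M[\Phi]=\langle\Phi\rangle_1+2\langle\Phi\rangle_2
+2\rho\langle\Phi\rangle_3+\rho\langle\Phi\rangle_4 .
\]
Averaging over the signs gives
\begin{align}
M[\xi\zeta]&=-(j^2+t^2), &
M[\chi(\xi^2+\zeta^2)\nu^2]&=8w^2jt, \label{m1}\\
M[\xi\zeta(\xi+\zeta)]&=4w(jx_1+\rho tx_2), &
M[(\xi+\zeta)\nu^2]&=4w(tx_1+\rho jx_2). \label{m2}
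\end{align}
Only row 1 contributes to Eqs.~(\ref{m1}), and only rows 2 and 3 to
Eqs.~(\ref{m2}).

Equations (\ref{step1}) and (\ref{m1}) determine $j^2$, $t^2$, $w^2$ and $jt$.
After an origin shift of $S'$ we thus have $(j',t',w')=(j,t,w)$. Since
$w\rho(j^2-t^2)\ne0$, Eqs.~(\ref{m2}) give $x_1'=x_1$ and $x_2'=x_2$. Then
(\ref{step1}) gives $z_1'=\pm z_1$ and $z_2'=\pm z_2$. We call $z_i$
{\it reversed} if $z_i'=-z_i\ne0$.

\smallskip
{\it Step 3: tests for a reversal.} Let $\psi(\xi,\nu)$ be odd in $\xi$ and
even in $\nu$. Define the averages over $\sigma,\tau$
\[
V_1[\psi]=\langle\sigma\tau\,
\psi(j+\sigma x_1+\tau z_1,\ t+\sigma x_1-\tau z_1)\rangle,\qquad
W_1[\psi]=\langle\tau\,
\psi(j+\sigma x_1+\tau z_1,\ t+\sigma x_1-\tau z_1)\rangle .
\]
Define $V_2,W_2$ by replacing $(j,t,x_1,z_1)$ with $(t,j,x_2,z_2)$. Reversing
$z_i$ changes the signs of $V_i$ and $W_i$. The table gives
\begin{align}
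M\big[\chi\{\psi(\xi,\nu)+\psi(\zeta,\nu)\}\big]&=2(V_1+\rho V_2),\label{V}\\
M\big[\chi\{\zeta\psi(\xi,\nu)+\xi\psi(\zeta,\nu)
-\xi\zeta\psi(w,\nu)/w\}\big]&=2w(W_1+\rho W_2)+\text{rows 1 and 4}.\label{W}
\end{align}
In Eq.~(\ref{W}) the last two terms in braces cancel when $\zeta=\pm w$. Row 1
is the same for $S$ and $S'$. Row 4 contributes nothing if $\psi(\xi,0)=0$ for
all $\xi$. It is also unchanged if both $z_i$ are reversed, since $E\to-E$ and
$\kappa\to\kappa\sigma\tau$ merely exchange $\xi$ and $\zeta$.

\smallskip
{\it Step 4: one reversal is impossible.} Suppose that only $z_1$ is reversed.
The case of $z_2$ is the same with $j$ and $t$ exchanged. By Step 3,
$V_1[\psi]=0$ for all $\psi$, and $W_1[\psi]=0$ for all $\psi$ that vanish at
$\nu=0$. Since $V_1[\xi^3]=6jx_1z_1$, either $x_1=0$ or $j=0$.

If $x_1=0$, then $2W_1[\psi]=\psi(j+z_1,t-z_1)-\psi(j-z_1,t+z_1)$. The points
$(|j+z_1|,|t-z_1|)$ and $(|j-z_1|,|t+z_1|)$ are distinct, because
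$(j,t)\ne(0,0)$. The values of $\psi$ in the open positive quadrant are
arbitrary, so both points must lie on the axes:
\[
(j+z_1)(t-z_1)=(j-z_1)(t+z_1)=0 .
\]
Subtraction gives $j=t$, a contradiction.

If $x_1\ne0$, then $j=0$ and $t\ne0$. Now
\[
V_1[\xi^3\nu^2]=4tx_1z_1(x_1^2-z_1^2),\qquad
W_1[\xi\nu^2]=z_1(t^2-x_1^2+z_1^2),
\]
and these cannot both vanish.

\smallskip
{\it Step 5: two reversals.} By Step 3 we now have
\begin{equation}
V_1[\psi]+\rho V_2[\psi]=W_1[\psi]+\rho W_2[\psi]=0
\quad\text{for all }\psi. \label{both}
\end{equation}
We show that this is equivalent to (\ref{exc}). Take
\[
\psi=2\sin\frac{(\lambda+\mu)\xi}2\cos\frac{(\lambda-\mu)\nu}2
=\sin\Big(\lambda\frac{\xi+\nu}2+\mu\frac{\xi-\nu}2\Big)
+(\lambda\leftrightarrow\mu).
\]
On any finite set these functions span all $\psi$ of the required parity. The
point $(\frac{\xi+\nu}2,\frac{\xi-\nu}2)$ is $(x+\sigma x_1,\,z+\tau z_1)$ in
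$V_1,W_1$ and $(x+\sigma x_2,\,-z+\tau z_2)$ in $V_2,W_2$. Therefore
$W_1+\rho W_2=G(\lambda,\mu)+G(\mu,\lambda)$ and
$V_1+\rho V_2=-N(\lambda,\mu)-N(\mu,\lambda)$, where
\begin{equation}
\begin{aligned}
G(\lambda,\mu)&=\cos(\lambda x+\mu z)\cos\lambda x_1\sin\mu z_1
+\rho\cos(\lambda x-\mu z)\cos\lambda x_2\sin\mu z_2,\\
N(\lambda,\mu)&=\sin(\lambda x+\mu z)\sin\lambda x_1\sin\mu z_1
+\rho\sin(\lambda x-\mu z)\sin\lambda x_2\sin\mu z_2 .
\end{aligned}\label{GN}
\end{equation}
Condition (\ref{both}) says that $G$ and $N$ are antisymmetric.

Since $G(\mu,0)=0$, antisymmetry gives $G(0,\mu)=0$, that is,
$\sin\mu z_1=-\rho\sin\mu z_2$ for all $\mu$. The linear and cubic terms in
$\mu$ give $z_1=-\rho z_2$ and $\rho=\pm1$. The cubic Taylor terms of $G$ and
$N$ are then
\[
z_1\lambda\mu\big[\tfrac12(x_2^2-x_1^2)\lambda-2xz\mu\big],\qquad
z_1\lambda\mu\big[x(x_1-x_2)\lambda+z(x_1+x_2)\mu\big].
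\]
Their antisymmetry requires $x_2^2-x_1^2=4xz$ and $x(x_2-x_1)=z(x_1+x_2)$. As
$xz\ne0$, the solutions are $(x_1,x_2)=\pm(x-z,x+z)=\pm(t,j)$. With these
values the product-to-sum formulas reduce Eq.~(\ref{GN}) to
\[
G=\sin\mu z_1\,\sin2\lambda x\,\sin(\lambda-\mu)z,\qquad N=\mp G .
\]
These are antisymmetric exactly when $\sin\mu z_1\sin2\lambda x$ is symmetric,
which means $z_1=\pm2x$. Thus (\ref{both}) is equivalent to (\ref{exc}).
Together with Appendix~\ref{frac}, this proves the uniqueness part of
Theorem~\ref{t1}.

\subsection{The exceptional family}\label{converse}

Suppose that (\ref{both}) holds and $wz_1\ne0$, as is the case under
(\ref{exc}). The structure $S^*$ arises from $S$ by translating the A and
apical atoms by $e_1$. The B lattice is invariant under $e_1$, so only rows 2
and 3 can change the sums (\ref{inv}). In those rows, reversing $z_i$ and
relabelling $\tau\to-\tau$ changes only the sign of $\chi$.

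Write $\Phi=\Phi_0+\chi\Phi_1$, with $\Phi_0,\Phi_1$ independent of $\chi$. The
average over $\kappa$ selects the part of $\Phi_1(\xi,\sigma w,\nu)$ that is
odd in $\xi$. This part has the form $\psi_0+\sigma\psi_1$. The contribution of
$\chi\Phi_1$ from the two rows is therefore
\[
2(V_1+\rho V_2)[\psi_0]+2(W_1+\rho W_2)[\psi_1]=0 .
\]
All sums (\ref{inv}) agree, and so do the intensities of the perfect twins.

A congruence between $S$ and $S^*$ would preserve the B lattice, and so would
be a cubic operation followed by a lattice translation. It would preserve the
anion--anion part of $M[\chi\xi\zeta]$. That part equals $2wz_1$ and changes
sign, so the structures are not congruent. This completes the proof of
Theorem~\ref{t1}.

\subsection{Uniqueness without a space group}

We prove Theorem~\ref{t2}. Its hypothesis implies that the $|\theta_i|$ are
nonzero and distinct, and in particular that $xyz\ne0$. It also implies that a
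number has at most one expression $\sum c_i\theta_i$ with integers $c_i$ and
$\sum|c_i|\le2$.

Within class 1, and within class 3, all pairs of one structure have the same
weight and cannot cancel. Taking $\Phi$ in (\ref{inv}) to be the indicator of a
cubic orbit, we see that $S$ and $S'$ have the same orbits of $(v,\delta)$ in
these classes. Consider the displacement difference of two B atoms of $S'$. It
is a difference of two $\delta$'s of class 3, and also of two $\delta$'s of
class 1. Each of its components is thus a sum of at most two terms
$\pm\theta_6,\pm\theta_7$, and also of at most two terms
$\pm\theta_1,\dots,\pm\theta_5$. By uniqueness it is zero. We translate $S'$ so
that its B atoms are undisplaced.

Every other atom of $S'$ is now of one of three kinds. An A atom has a
displacement in the cubic orbit of $(\theta_6,\theta_7,0)$. An anion has one in
the orbit of $u_0=(j,t,w)$ or of $(\theta_4,\theta_5,0)$, and we call it
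equatorial or apical accordingly. Both kinds of anion occur in $S'$.

For a pair of such atoms, in $S$ or $S'$, the vector $\delta$ splits uniquely
into three parts. They involve $\theta_1,\theta_2,\theta_3$, then
$\theta_4,\theta_5$, and then $\theta_6,\theta_7$. Exactly two parts are
nonzero when the atoms are of different kinds, and these parts identify the
kinds. Such pairs can therefore share an orbit only with pairs of the same two
kinds, and again there is no cancellation. Hence {\it every pair of $S'$ of two
different kinds is a cubic image of a pair of $S$ of the same kinds.} The order
can be matched, because reversing a pair is the operation $g=-1$.

Choose an equatorial atom $P$ of $S'$. Its pair with a B atom is a cubic image
of such a pair in $S$. After a cubic operation and a lattice translation of
$S'$, we may thus assume that $P$ is the atom of $S$ with site $e_1/2$ and
displacement $u_0$.

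Let $Q$ be an A atom or an apical atom of $S'$. All equatorial atoms of $S$ are
symmetry equivalent. So the $(v,\delta)$ of $(P,Q)$ is the image under some $g$
of that of $(P,\tilde Q)$, where $\tilde Q$ is an atom of $S$ of the same kind
as $Q$. Comparing the first parts of $\delta$ gives $gu_0=u_0$. As
$|j|,|t|,|w|$ are nonzero and distinct, $g=1$. Hence $Q=\tilde Q$, and all A
and apical atoms of $S'$ belong to $S$.

Now fix an A atom $Q$ and let $P'$ be any equatorial atom of $S'$. In the same
way, $(Q,P')$ is the image of a pair $(Q,\tilde P)$ of $S$ under an operation
$g$ that fixes the displacement of $Q$. Thus $g$ is the identity or the mirror
normal to $b$. This mirror, placed through $Q$, is a symmetry of $S$. In both
cases $P'$ belongs to $S$. Therefore $S'=S$, and the fractions agree by
Appendix~\ref{frac}.

\section{Implementation of the detwinning}

We prove Theorem~\ref{t3}. Put $C_i=\frac12[I_{i+}(h)+I_{i-}(h)]$ and
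$\Delta_i=\frac12[I_{i+}(h)-I_{i-}(h)]$. By the Laue symmetry, changing the
sign of $h_i$ preserves $I_{i+}$ and $I_{i-}$, while changing the sign of
another index exchanges them. Permuting the indices permutes the labels $i$.
Hence
\begin{equation}
J(h^{\pi\gamma})=\sum_{k=1}^3\big[(\tfrac13+p_{\pi(k)})\,C_k
+\gamma_kd_{\pi(k)}\Delta_k\big]. \label{lin}
\end{equation}
Since $\sum p_i=0$, summation over the 24 pairs $(\pi,\gamma)$ gives
\[
\sum p_{\pi(i)}p_{\pi(k)}=4|p|^2(3\delta_{ik}-1),\qquad
\sum\gamma_i\gamma_k\,d_{\pi(i)}d_{\pi(k)}=8|d|^2\delta_{ik}.
\]
The constant function, the functions $p_{\pi(i)}$ and the functions
$\gamma_id_{\pi(i)}$ form three mutually orthogonal families. With
$\bar C=\frac13\sum C_k$, the three terms of Eq.~(\ref{detwin}) therefore yield
$\bar C$, $C_i-\bar C$ and $\pm\Delta_i$. This proves the formula. The sum of
its squared coefficients is (\ref{var}). The coefficient vector lies in the
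column space of the system (\ref{lin}), so the estimate is the least-squares
one and is optimal by the Gauss-Markov theorem.

For necessity, take $h$ with distinct nonzero $|h_i|$ of equal parity. The six
$I_{i\pm}(h)$ are then independent unknowns. If $p=0$, the $C_i$ enter
Eq.~(\ref{lin}) only through their sum. If $d=0$, the $\Delta_i$ do not enter
at all. This proves (a).

The octant in (b) is $H\ge|K|$, $L\ge0$. For $h_1\ge h_2\ge h_3\ge0$, the cubic
images of $h$ in it are $(h_k,\pm h_l,h_m)$ with $(k,l,m)=(1,2,3)$, $(1,3,2)$
and $(2,3,1)$. With $q_i=\frac13+p_i$ their intensities are
\[
q_1C_k+q_2C_l+q_3C_m+d_2\Delta_l\pm(d_1\Delta_k+d_3\Delta_m).
\]
Taking half-differences and half-sums makes this system block triangular. The
diagonal blocks, for $\Delta$ and for $C$, have determinants
\[
\begin{vmatrix}d_1&0&d_3\\d_1&d_3&0\\d_3&d_1&0\end{vmatrix}
=d_3(d_1^2-d_3^2),\qquad
\begin{vmatrix}q_1&q_2&q_3\\q_1&q_3&q_2\\q_3&q_1&q_2\end{vmatrix}
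=(p_3-p_1)(p_2-p_3),
\]
where we used $\sum q_i=1$. This gives condition (\ref{oct}). If
$\alpha_{3+}>\frac12$, then $p_3>p_1,p_2$ and
$d_3>\alpha_{1+}+\alpha_{1-}\ge|d_1|$, so the condition holds. It fails for
$\alpha_{3+}=\frac12$, $\alpha_{3-}=\alpha_{1+}=\frac14$. This proves (b).

\end{document}
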